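# Étale homotopy types that are not finite complexes: the sharp dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every characteristic $p>0$ we construct a simply connected smooth projective threefold such that, for every $\ell\ne p$, no smooth projective birational model has the $\ell$-adic homotopy type of a finite CW complex. We also construct a smooth projective surface whose pro-$\ell$ fundamental group is not the pro-$\ell$ completion of any finitely generated group. Both dimensions are minimal. For smooth proper varieties with finite pro-$\ell$ fundamental group, we show that the lifting obstruction of Di, Hu and Zhang always vanishes, and we replace it by an exact cohomological criterion for finiteness.

## 1. Introduction

Let $X$ be a connected smooth proper variety over an algebraically closed field of characteristic $p>0$, and let $\ell\ne p$. Write $\pi_1^\ell(X)$ for the maximal pro-$\ell$ quotient of its fundamental group. Write $X_\ell$ for the homotopy limit of the $\ell$-profinite completion of its étale homotopy type.

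Call $X$ **$\ell$-adically finite** if $X_\ell\simeq C_\ell$ for some finite CW complex $C$. This holds if $X$ lifts to characteristic zero [AM, 12.12–12.13]. Grothendieck suggested that such finiteness should hold in general, and singled out the varieties that, "even birationally, resist being lifted" [Gr].

### Previous results

* Di, Hu and Zhang [DHZ] consider the case where $\pi=\pi_1^\ell(X)$ is finite. They call $X$ *mod-$\ell$ finitely dominated* if the $\mathbb F_\ell$-chains of the universal cover of $X_\ell$ form a perfect complex over $\mathbb F_\ell[\pi]$. They prove that this is necessary for lifting, and leave open whether it can fail. They also prove that $X_\ell$ comes from a finite complex with fundamental group $\pi$ if and only if $X$ is mod-$\ell$ finitely dominated and $X_\ell$ has an *$\ell$-local lifting*. Such a lifting is a space with fundamental group $\pi$, with higher homotopy groups finitely generated over $\mathbb Z_{(\ell)}$, whose fibrewise completion is $X_\ell$.
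* Hu and Wang [HW, Theorem 0.8] prove that, when $\pi=1$, $X$ is $\ell$-adically finite if and only if the ring $H^*(X,\mathbb Q_\ell)$ has a $\mathbb Q$-form.
* Hu and Zhang [HZ2] construct varieties whose cohomology rings have no $\mathbb Q$-form. Their simply connected examples are blow-ups of $\mathbb P^N$ with $N\ge9$. They also give a threefold with infinite fundamental group, a blow-up of $E\times E\times\mathbb P^1$ for an elliptic curve $E$. All these examples are birational to liftable varieties.
* Esnault, Srinivas and Stix [ESS] construct varieties for which no finitely generated group accounts simultaneously for the prime-to-$p$ quotients of all open subgroups of $\pi_1$. Their obstruction uses a cover of degree divisible by $p$, and is not an invariant of $\pi_1^\ell(X)$.

### New results

**Theorem A.** For every prime $p$ and every $n\ge2$ there is a simply connected smooth projective threefold $X_0$ over $\overline{\mathbb F}_p$ with the following property. Let $X$ be any smooth projective variety birational to $X_0$, let $r\ge0$, and let $\ell\neq p$. If the graded algebra $H^*(X\times\mathbb P^r,\overline{\mathbb Q}_\ell)$ has a form over a number field $L\subset\overline{\mathbb Q}_\ell$, then $n$ divides $[L:\mathbb Q]$. In particular, $X\times \mathbb P^r$ is not $\ell$-adically finite.

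**Theorem B.** For every prime $p$ there is a smooth projective surface $Y$ over $\overline{\mathbb F}_p$ such that, for every $\ell\ne p$, the group $\pi_1^\ell(Y)$ is not the pro-$\ell$ completion of any finitely generated group. Moreover, $H^*(Y,\mathbb Q_\ell)$ has no $\mathbb Q$-form, and no smooth proper variety birational to $Y\times\mathbb P^r$ is $\ell$-adically finite.

**Theorem C.** Let $X$ be connected, smooth and proper, with $\pi=\pi_1^\ell(X)$ finite. Let $\widetilde X\to X$ be the associated $\pi$-cover.

1. $X$ is always mod-$\ell$ finitely dominated.
2. The following are equivalent:
   * (a) $X$ is $\ell$-adically finite;
   * (b) the graded algebra $H^*(\widetilde X,\mathbb Q_\ell)$ has a $\pi$-stable $\mathbb Q$-form;
   * (c) $X_\ell$ has an $\ell$-local lifting;
   * (d) $X_\ell\simeq C_\ell$ for a finite complex $C$ with $\pi_1(C)=\pi$.
3. These conditions hold if $\dim X\le2$.

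Part (1), a version of Grothendieck's perfectness theorem, answers the question of [DHZ]. Part (2) extends the criterion of [HW] to every finite $\pi$. It also shows that liftability implies (c), without the hypothesis made in [DHZ] on the fundamental group of the lift.

Since curves lift, the three theorems determine the minimal dimensions.

**Corollary.** For all $\ell\ne p$, smooth projective $d$-folds over $\overline{\mathbb F}_p$ that are not $\ell$-adically finite exist exactly when $d\ge2$. Simply connected ones, or ones with finite $\pi_1^\ell$, exist exactly when $d\ge3$.

The irrationality comes from a division algebra that is too large to act on a rational form of $H^1$ of an abelian variety. This idea is Serre's; see also [Mi]. Following Voisin [Vo], Hu and Zhang recover such an action from specific exceptional divisors. That is not available on an arbitrary birational model. For Theorem A we instead count pairs of weight spaces of a maximal torus modulo $n$ (Proposition 3.2).

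In §§2–5 the ground field is $\overline{\mathbb F}_p$, and all varieties and cycles are chosen independently of $\ell$. We trivialize Tate twists and put $\Omega=\overline{\mathbb Q}_\ell$. Replacing $n$ by a multiple, we assume $n\ge5$.

## 2. A rigid space of matrices

Choose an imaginary quadratic field $K$ in which $p=\mathfrak p\bar{\mathfrak p}$ splits, and write $\mathfrak p^h=(\varpi)$ with $h>0$. Every positive power of each of the Weil numbers $\varpi\bar\varpi^{\,n-1}$ and $\varpi$ generates $K$. Honda–Tate theory [Ta] therefore gives:

* a simple abelian variety $A$ of dimension $n$ such that $\operatorname{End}^0(A)$ is a central division algebra over $K$ of degree $n$, with invariants $\pm1/n$ above $p$;
* an elliptic curve $E$ with $\operatorname{End}^0(E)=K$.

Put $\Delta=\operatorname{End}^0(A)^{\rm op}$, which acts on $H^1(A)$. Fix a polarization $\theta$ of $A$, and let $\Delta^+\subset\Delta$ be the space of Rosati-symmetric elements. The Rosati involution is complex conjugation on $K$, so $\Delta^+\otimes_{\mathbb Q}K=\Delta$.

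**Lemma 2.1.** There are $a,b\in\Delta^+$ such that, in $\Delta\otimes_K\overline K\cong M_n(\overline K)$:

(i) the plane curve $\det(x+ya+zb)=0$ is smooth and has no nontrivial projective automorphism;

(ii) $\operatorname{tr}(a^2bab^2)\ne\operatorname{tr}(b^2aba^2)$.

*Proof.* The set $\Delta^+$ is Zariski dense in $M_n(\overline K)$. So it suffices to show that each condition holds on a nonempty open set of pairs of matrices.

A general plane curve of degree $n$ is smooth with no nontrivial projective automorphism [Po]. Every smooth plane curve has an equation $\det(xM_0+yM_1+zM_2)=0$ [Be, §3], and $M_0$ is invertible if the curve misses $[1:0:0]$. This handles (i).

For (ii), take $a=\operatorname{diag}(0,1,2,0,\dots,0)$ and $b=e_{12}+e_{23}+e_{31}$. The two traces are $2$ and $4$. ∎

Fix such $a,b$. By (i), the elements $1,a,b$ are linearly independent. They have no common proper invariant subspace, since the curve is irreducible. By Burnside's theorem they generate $M_n(\overline K)$.

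Fix an embedding $K\subset\Omega$. Write $\Delta\otimes_K\Omega=\operatorname{End}(T_+)$, where $\dim T_+=n$, and put $T_-=T_+^*$. Set
$$\mathcal B_K=K+Ka+Kb,\qquad \mathcal B=\mathcal B_K\otimes_K\Omega .$$

A **system** is a triple $(P,Q,\mathcal R)$ consisting of two finite-dimensional vector spaces and a space $\mathcal R$ of bilinear forms on $P\times Q$. An isomorphism of systems is a pair of linear isomorphisms that matches the spaces of forms. Regarding $u\in\mathcal B$ as the form $(v,\xi)\mapsto\langle\xi,uv\rangle$, we obtain a system
$$\tau=(T_+,T_-,\mathcal B).$$

**Lemma 2.2.**

1. Every nonzero element of $\mathcal B$ has rank at least $n-1$.
2. If $g,g'\in GL(T_+)$ and $g\mathcal Bg'=\mathcal B$, then $g$ and $g'$ are scalars.
3. The system obtained from $\tau$ by exchanging $T_+$ and $T_-$ is not isomorphic to $\tau$.
4. Every conjugate of $\tau$ under $\operatorname{Aut}(\Omega/K)$ is isomorphic to $\tau$.
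5. If $\tau$ has a form over a number field $L$ with $K\subset L\subset\Omega$, then $n\mid[L:K]$.

*Proof.* (1) A nonzero matrix of smaller rank would give a singular point of the curve.

(2) The automorphism $u\mapsto gug'$ of $\mathcal B$ preserves the curve, so it is a scalar $c$. Taking $u=1$ gives $g'=cg^{-1}$. Hence $g$ commutes with $a$ and $b$, and is a scalar.

(3) Otherwise, in some basis, $u\mapsto gu^{t}g'$ is an automorphism of $\mathcal B$ for suitable $g,g'$. As in (2), we get $ga^tg^{-1}=a$ and $gb^tg^{-1}=b$. This contradicts Lemma 2.1(ii).

(4) Let $\sigma\in\operatorname{Aut}(\Omega/K)$. By Skolem–Noether, the automorphism $1\otimes\sigma$ of $\operatorname{End}(T_+)$ is conjugation by a $\sigma$-semilinear bijection $w_\sigma$ of $T_+$. This bijection commutes with $\Delta$, so it normalizes $\mathcal B$.

(5) An $L$-form of $\tau$ gives two $L$-structures on $T_+$: the given one, $P_L$, and the dual of the one on $T_-$. For $\sigma\in\operatorname{Aut}(\Omega/L)$, let $s$ and $s'$ be the corresponding $\sigma$-semilinear bijections. Then $s'\mathcal Bs^{-1}=\mathcal B$, so
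$$(s'w_\sigma^{-1})\,\mathcal B\,(w_\sigma s^{-1})=\mathcal B.$$
By (2), $s$ is a scalar multiple of $w_\sigma$, and hence commutes with $\Delta$. This holds for all $\sigma$, so $\Delta$ preserves $P_L$. Therefore $n^2=\dim_K\Delta$ divides $\dim_KP_L=n[L:K]$. ∎

## 3. Counting weight spaces

Let $H$ be a finite-dimensional $\Omega$-space, $\mathcal R$ a space of bilinear forms on $H$, and $\mathbb T\subset GL(H)$ a torus. Let $\mu(H,\mathcal R,\mathbb T)$ be the number of ordered pairs $(\chi,\chi')$ of weights of $\mathbb T$ such that
$$(H_\chi,\ H_{\chi'},\ \mathcal R|_{H_\chi\times H_{\chi'}})\cong\tau .$$

**Lemma 3.1.** If $(H,\mathcal R,\mathbb T)$ is defined over a number field $L\supset K$, then $n$ divides $\mu(H,\mathcal R,\mathbb T)\,[L:K]$.

*Proof.* By Lemma 2.2(4), $\operatorname{Aut}(\Omega/L)$ permutes the pairs being counted. A pair in an orbit of size $m$ is defined over an extension of $L$ of degree $m$, and so is its system. Lemma 2.2(5) gives $n\mid m[L:K]$. Now sum over the orbits. ∎

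In the next proposition the form $F_0$ is arbitrary. This is what makes the obstruction survive birational modification.

**Proposition 3.2.** Let $d\ge3$. Let $N_K$ be a finite-dimensional $K$-space and $F_0$ a form of degree $d$ on it. Let $\beta:N_K\to\mathcal B_K$ be a homogeneous polynomial map of degree $d-2$ whose values span $\mathcal B_K$. Put $N=N_K\otimes_K\Omega$, and define a form on $H=T_+\oplus T_-\oplus N$ by
$$F(v,\xi,x)=\langle\xi,\beta(x)v\rangle+F_0(x).$$
If $(H,F)$ has a form over a number field $L\subset\Omega$, then $n\mid[L:\mathbb Q]$.

*Proof.* We use the same letters for polynomials and their polarizations. Let $\mathcal R$ be the span of the bilinear forms $F(\cdot,\cdot,h_3,\dots,h_d)$, with $h_i\in H$.

The maximal tori of a linear algebraic group are conjugate over $\Omega$, and one of them is defined over any given field of definition of the group [Bo, 11.3, 18.2]. So the number $\mu=\mu(H,\mathcal R,\mathbb T)$ is the same for all maximal tori $\mathbb T$ of $\operatorname{Aut}(H,F)$. Applying Lemma 3.1 over $LK$ gives
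$$n\mid\mu\,[LK:K].$$
Since $[LK:K]$ divides $[L:\mathbb Q]$, it suffices to prove that $\mu\equiv1\pmod n$.

Let $\lambda:\mathbb G_m\to\operatorname{Aut}(H,F)$ act with weights $1,-1,0$ on $T_+,T_-,N$. An element of its centralizer $\mathcal Z$ is a triple $(g_+,g_-,g)$ satisfying
$$F_0\circ g=F_0,\qquad g_-^{*}\,\beta(gx)\,g_+=\beta(x)\quad\text{for all }x\in N.$$
The values of $\beta$ span $\mathcal B$, so $g_+$ and $g_-$ are scalars by Lemma 2.2(2). Thus
$$\mathcal Z=\{(c_+,c_-,g)\in\mathbb G_m^2\times GL(N):\ F_0\circ g=F_0,\ \ c_+c_-\,\beta\circ g=\beta\}.$$
This group and its action on $N$ are defined over $K$.

Choose a maximal torus $\mathbb T$ of $\mathcal Z$ defined over $K$. It contains the central torus $\lambda(\mathbb G_m)$. Any larger torus of $\operatorname{Aut}(H,F)$ would centralize $\lambda$, so $\mathbb T$ is maximal in $\operatorname{Aut}(H,F)$. Its weight spaces are $T_+$, $T_-$ and certain subspaces $N_\chi\subset N$. We count the pairs in three groups.

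*Both spaces among $T_\pm$.* The pair $(T_+,T_-)$ gives $\tau$. The pair $(T_-,T_+)$ does not, by Lemma 2.2(3). The other two pairs carry only the zero form. The contribution to $\mu$ is $1$.

*Exactly one space among $T_\pm$.* On $T_+\times N_\chi$, the space $\mathcal R$ is spanned by the forms
$$(v,x)\mapsto\langle\xi,\beta(x,y_1,\dots,y_{d-3})v\rangle,\qquad \xi\in T_-,\ y_i\in N.$$
If one of these is nonzero, fix $x\in N_\chi$ and $y_i$ with $\beta(x,y_1,\dots,y_{d-3})\neq0$, and vary $\xi$. By Lemma 2.2(1) we get at least $n-1>3$ independent forms. So the space of forms never has dimension $3$. The same argument applies to $T_-$ and to the opposite order. The contribution is $0$.

*Both spaces in $N$.* The restriction $\mathcal R|_{N\times N}$ is spanned by the forms $F_0(\cdot,\cdot,y_1,\dots,y_{d-2})$ and, if $d\ge4$, the forms $\phi(\beta(\cdot,\cdot,y_1,\dots,y_{d-4}))$ with $\phi\in\mathcal B^*$. It is therefore defined over $K$. By Lemma 3.1 over $K$, the contribution is divisible by $n$.

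Hence $\mu\equiv1\pmod n$. ∎

## 4. Proof of Theorem A

In this section cohomology has coefficients in $\Omega$. For a smooth projective variety $V$, let $NS(V)\subset H^2(V)$ be the $\mathbb Q$-span of the divisor classes. Let $T(V)\subset H^2(V)$ be the subspace orthogonal to all curves. An algebraic correspondence $H^2(V)\to H^2(V')$ maps $T(V)$ into $T(V')$.

Numerical and homological equivalence agree for $\mathbb Q$-divisors (Matsusaka). So $NS(V)\otimes\Omega$ embeds in $H^2(V)$ and meets $T(V)$ trivially. We shall consider the property
$$H^2(V)=T(V)\oplus (NS(V)\otimes\Omega).\tag{$*$}$$
It holds for surfaces by Poincaré duality. We verify it below for the threefolds that we use.

We also need an elementary remark.

**Fixed-point remark.** Suppose a finite group $\Pi$ acts faithfully on a connected smooth projective variety $V$ and is generated by elements that have fixed points. If $V\to V/\Pi$ factors through a connected étale Galois cover of $V/\Pi$, then that cover is trivial. Indeed, $\Pi$ surjects onto the deck group, which acts freely, so all the generators map to $1$.

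### 4.1. A simply connected surface

**Proposition 4.1.** There is a simply connected smooth projective surface $S$, with intersection form $q$, that has the following properties for every $\ell\neq p$.

1. There is a decomposition $T(S)=T_+\oplus T_-\oplus J$ such that, for $t=v+\xi+j$,
$$q(t,t)=2\langle\xi,v\rangle+q(j,j).$$
2. For $u\in\{a,b\}$, let $q_u$ be the symmetric form on $T(S)$ with $q_u(t,t)=2\langle\xi,uv\rangle$. There is a $\mathbb Q$-cycle $z_u$ on $S\times S$, independent of $\ell$ and with class in $H^2(S)\otimes H^2(S)$, such that $\int z_u\cdot(t\otimes t')=q_u(t,t')$.

*Proof.* **Step 1: a piece of $H^2(A\times E)$.** Give $A'=A\times E$ a product polarization $\theta'$. It induces a symplectic form on $H^1(A')$, and hence a nondegenerate symmetric form $\psi$ on $H^2(A')=\Lambda^2H^1(A')$.

Decompose $H^1(A)=V_+\oplus V_-$ and $H^1(E)=U_+\oplus U_-$ into $K$-eigenspaces, where $+$ refers to the chosen embedding. These eigenspaces are Lagrangian. Put
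$$M=(V_+\otimes U_+)\oplus(V_-\otimes U_-)\subset H^2(A').$$
The two summands are isotropic and dual under $\psi$. We identify the first, as a $\Delta$-module, with $T_+$. Elements of $\Delta^+$ act self-adjointly on $M$.

The pairing of $H^1(A)\otimes H^1(E)$ with a smooth curve $\Gamma\to A'$ is induced by a homomorphism $E^\vee\to\operatorname{Jac}(\Gamma)\to A$. This homomorphism is zero, since $A$ is simple. Hence $M\subset T(A')$.

For $u\in\Delta$, let $u_M$ act as $u$ on $M$ and as $0$ on $M^\perp$. This operator is algebraic: for a nonzero purely imaginary $\kappa\in K$,
$$u_M=\tfrac14\,(u,1)^*\bigl(1-(1,-1)^*\bigr)\bigl(1+\kappa^{-2}(\kappa,\kappa)^*\bigr).$$
The tensor $\psi^{-1}\in H^2(A')\otimes H^2(A')$ dual to $\psi$ is also algebraic. It equals $\pm\frac12\mathcal P^2$, where $\mathcal P=\mathrm{add}^*\theta'-\mathrm{pr}_1^*\theta'-\mathrm{pr}_2^*\theta'$.

**Step 2: a Kummer construction.** Choose $m\in\{2,3\}$ different from $p$. Let $B\subset (A')^m$ be the kernel of the sum map, and let $\rho$ be the cyclic shift on $B$. Since $1+\rho+\dots+\rho^{m-1}=0$, the map $1-\rho$ is an étale isogeny.

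Blow up the finitely many fixed points of $\rho$. If $m=2$, the fixed locus is now a divisor. If $m=3$, the tangent weights at the fixed points were $\zeta$ and $\zeta^2$, with $\zeta$ a primitive cube root of unity. The new fixed locus consists of the projectivized eigenspaces. On the normal bundle of each, $\rho$ acts by a scalar, because $\zeta^2/\zeta=\zeta$ and $\zeta/\zeta^2=\zeta^2$. In this case we blow up these components as well.

In both cases we obtain $\widetilde B\to B$, an isomorphism outside a finite subset of $B$, such that the fixed locus in $\widetilde B$ is a smooth divisor. The action is tame, so $W=\widetilde B/\langle\rho\rangle$ is smooth and projective.

We claim that $W$ is simply connected. Let $W'\to W$ be a connected étale Galois cover. We have $\pi_1(\widetilde B)=\pi_1(B)$, and connected étale covers of $B$ are isogenies [Mu, §18]. So there is an étale isogeny $B'\to B$ such that $\widetilde B'=\widetilde B\times_BB'\to W$ factors through $W'$. By choosing a $\rho$-stable open subgroup of $\pi_1(B)$, we may assume that $\rho$ lifts to a group automorphism $\rho'$ of $B'$.

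Then $W=\widetilde B'/\Pi$, where $\Pi=\ker(B'\to B)\rtimes\langle\rho'\rangle$. This group is generated by the maps $x\mapsto\rho'x+y$ with $y\in\ker(B'\to B)$. Each has a fixed point on $B'$, since $1-\rho'$ is surjective. Each therefore has one on $\widetilde B'$, since every fixed point of $B$ lies under a fixed point of $\widetilde B$. The fixed-point remark proves the claim.

Let $h=\sum_i\mathrm{pr}_i^*\theta'$ on $B$. Choose a very ample class on $W$ whose pullback to $\widetilde B$ is a positive multiple of $h$ minus an exceptional divisor. Let $S\subset W$ be a general complete intersection surface for this class. It is smooth, and it is simply connected by the Grothendieck–Lefschetz theorem.

**Step 3: transport to $S$.** For $x\in H^2(A')$, the class $\tilde x=\sum_i\mathrm{pr}_i^*x\in H^2(B)$ is $\rho$-invariant. Pull it back to $\widetilde B$, descend it to $W$, and restrict it to $S$. This defines an algebraic correspondence $\gamma:H^2(A')\to H^2(S)$.

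Let $x,y\in M$ and put $g=\dim B$. Exceptional divisors map to points of $B$, so they have zero product with $\tilde x$. Hence $q(\gamma x,\gamma y)$ is a fixed positive rational multiple of $\int_B\tilde x\tilde yh^{g-2}$. The classes $\tilde x,\tilde y$ lie in $T(B)$, so they are primitive. Computing in a symplectic basis gives
$$\int_B\tilde x\tilde y\,h^{g-2}=-\frac{\int_Bh^g}{g(g-1)}\,\psi_B(\tilde x,\tilde y),$$
where $\psi_B$ is defined from $h$ as $\psi$ was from $\theta'$.

On $H^1(B)$ we have $\langle\mathrm{pr}_i^*\alpha,\mathrm{pr}_j^*\alpha'\rangle=(\delta_{ij}-1/m)\langle\alpha,\alpha'\rangle$. Therefore
$$\psi_B(\tilde x,\tilde y)=\sum_{i,j}(\delta_{ij}-1/m)^2\,\psi(x,y)=(m-1)\psi(x,y).$$
So $q(\gamma x,\gamma y)=c\,\psi(x,y)$ on $M$, with $c\in\mathbb Q^\times$ independent of $\ell$.

Thus $\gamma$ embeds $M$ as a nondegenerate subspace of $T(S)$. Let $J$ be its orthogonal complement in $T(S)$, and use $q$ to identify the second summand of $\gamma(M)$ with $T_+^*$. This gives (1).

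Put $z_u=c^{-1}(\gamma u_M\otimes\gamma)(\psi^{-1})$. It lies in $\gamma(M)\otimes\gamma(M)$, so it pairs to zero with $t\otimes t'$ if $t$ or $t'$ lies in $J$. For $x,y\in M$, its pairing with $\gamma x\otimes\gamma y$ is $c\,\psi(x,uy)=q_u(\gamma x,\gamma y)$. This gives (2). ∎

### 4.2. The threefold

For a threefold $X$ and $D\in NS(X)$, write $Q_D(t,t')=\int_Xtt'D$ for $t,t'\in T(X)$.

**Proposition 4.2.** There is a simply connected smooth projective threefold $X_0$ such that every smooth projective $X$ birational to $X_0$ satisfies $(*)$ and admits an identification $T(X)=T(S)$ under which:

1. $t^3=0$ for all $t\in T(X)$;
2. $\{Q_D:D\in NS(X)\}=\mathbb Qq\oplus\mathbb Qq_a\oplus\mathbb Qq_b$.

*Proof.* **Step 1: the Hilbert square.** Let $Z=S^{[2]}$. It is a smooth projective fourfold, and is the quotient of the blow-up of the diagonal of $S\times S$ by the exchange of factors. It is simply connected by the fixed-point remark.

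The space $H^2(Z)$ is spanned by the classes $\hat x$ descending from $x\otimes1+1\otimes x$, for $x\in H^2(S)$, and the class $\delta$ descending from the exceptional divisor. Let $t,t'\in T(S)$ and $d,d'\in NS(S)$. Expanding on the double cover gives
$$\hat t^{\,3}\hat d=\hat t^{\,3}\delta=0,\tag{4.1}$$
$$\hat t\hat t'\hat d\hat d'=q(d,d')\,q(t,t'),\qquad \hat t\hat t'\hat d\,\delta=0,\qquad \hat t\hat t'\delta^2=-2q(t,t'),\tag{4.2}$$
$$\hat d^{\,3}\hat d'=3\,q(d,d)\,q(d,d'),\qquad \hat d^{\,3}\delta=0.\tag{4.3}$$

A codimension-two $\mathbb Q$-cycle $z$ on $Z$ defines the form $\int_Z\hat t\hat t'z$ on $T(S)$. By (4.2), products of divisors define rational multiples of $q$. Pull $z_a,z_b$ back to the blow-up, push them to $Z$, and divide by $2$. The resulting cycles $z_1,z_2$ define $q_a,q_b$.

**Step 2: projective bundles.** Write $\equiv$ for equality in $CH^2(Z)_{\mathbb Q}$ modulo the span of products of divisors. The Chern character is an isomorphism $K_0(Z)_{\mathbb Q}\to CH^*(Z)_{\mathbb Q}$. Every vector bundle is a quotient of a sum of line bundles, so every class in $K_0(Z)$ is a vector bundle minus a sum of line bundles. Hence there are vector bundles $\mathcal E_1,\mathcal E_2$ and nonzero integers $m_i$ with
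$$s_i:=c_1(\mathcal E_i)^2-c_2(\mathcal E_i)\equiv\operatorname{ch}_2(\mathcal E_i)\equiv m_iz_i .$$

These congruences are unchanged if we add line bundles or twist by them. So we may assume that both bundles have the same rank $e+1\ge2$, and that the sum $\eta_1+\eta_2$ of the tautological classes is very ample on
$$f:P=\mathbb P(\mathcal E_1)\times_Z\mathbb P(\mathcal E_2)\longrightarrow Z .$$
Here $\dim P=2e+4$. Let $X_0\subset P$ be the intersection of $2e+1$ general hyperplanes.

By Bertini and the Lefschetz theorems, $X_0$ is a smooth simply connected threefold with $H^2(X_0)=H^2(P)$. This space is the direct sum of the image of $T(S)$, which is orthogonal to all curves, and the span of the divisor classes of $P$. So $X_0$ satisfies $(*)$, with $T(X_0)=T(S)$ and $NS(X_0)=NS(P)$. Since $f_*[X_0]$ is a divisor class, (4.1) gives property (1).

For $D\in NS(P)$, the form $Q_D$ is defined by the cycle $f_*(D\cdot[X_0])$. If $D$ comes from $Z$, this cycle is a product of divisors, so $Q_D\in\mathbb Qq$. For the tautological classes, expanding $[X_0]=(\eta_1+\eta_2)^{2e+1}$ gives
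$$f_*(\eta_1[X_0])\equiv\binom{2e+1}{e}s_1+\binom{2e+1}{e-1}s_2,\qquad f_*(\eta_2[X_0])\equiv\binom{2e+1}{e-1}s_1+\binom{2e+1}{e}s_2 .$$
The coefficient matrix is invertible. So all the $Q_D$ lie in $\mathbb Qq+\mathbb Qq_a+\mathbb Qq_b$, and they span this space modulo $\mathbb Qq$.

It remains to obtain $q$. Write $f_*[X_0]=\hat d'+c'\delta$, and take $d$ ample on $S$. The class $\hat d$ is pulled back from an ample class on $\operatorname{Sym}^2S$. So a multiple of $f^*\hat d^{\,3}$ is a nonzero effective cycle, and $f^*\hat d^{\,3}\cdot[X_0]>0$. By (4.3), $q(d,d')\ne0$. By (4.2), $Q_{\hat d}=q(d,d')\,q$. This proves (2) for $X_0$; the sum is direct because $1,a,b$ are independent.

**Step 3: birational invariance.** By resolution of singularities for threefolds [CP], any two smooth projective models are dominated by a third. So it suffices to treat a birational morphism $\varphi:X'\to X$ of smooth projective threefolds.

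If $X'$ satisfies $(*)$, then so does $X$, by applying the surjection $\varphi_*$. Conversely, suppose that $X$ satisfies $(*)$. By purity, $H^2(X')$ is spanned by $\varphi^*H^2(X)$ and the exceptional divisors. So $X'$ satisfies $(*)$, and $T(X')=\varphi^*T(X)$.

This identification preserves the cubic form on $T$. The projection formula gives $Q_{D'}=Q_{\varphi_*D'}$, and $\varphi_*:NS(X')\to NS(X)$ is surjective. So (1) and (2) hold for $X$ if and only if they hold for $X'$. ∎

### 4.3. Conclusion

Let $X$ be smooth, projective and birational to $X_0$. By Proposition 4.2,
$$Q_D=\lambda_0(D)q+\lambda_1(D)q_a+\lambda_2(D)q_b$$
for a surjective $\mathbb Q$-linear map $(\lambda_0,\lambda_1,\lambda_2):NS(X)\to\mathbb Q^3$. For $t=v+\xi+j\in T(X)$ and $D\in NS(X)\otimes\Omega$, we have $t^3=tD^2=0$. Hence
$$(t+D)^3=6\bigl\langle\xi,\ (\lambda_0(D)+\lambda_1(D)a+\lambda_2(D)b)\,v\bigr\rangle+\bigl[\,3\lambda_0(D)\,q(j,j)+D^3\,\bigr].$$

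Choose an orthonormal basis of $J$ over $\Omega$, and let $J_{\mathbb Q}$ be its $\mathbb Q$-span. The term in square brackets is a rational cubic form on $NS(X)\oplus J_{\mathbb Q}$. So the cubic form of $X$ satisfies the hypotheses of Proposition 3.2, with $N_K=(NS(X)\oplus J_{\mathbb Q})\otimes K$.

For $r>0$, the top intersection form on $H^2(X\times\mathbb P^r)$ is this cubic multiplied by $\binom{r+3}{3}s^r$, where $s$ is the coordinate of the hyperplane class. It also satisfies the hypotheses, with $d=r+3$.

An $L$-form of the cohomology algebra gives an $L$-form of the top intersection form up to a scalar. Over $\Omega$, that scalar can be absorbed by rescaling $H^2$. Proposition 3.2 now gives $n\mid[L:\mathbb Q]$. The last assertion of Theorem A follows from the implication (a)⇒(b) of Theorem C, proved independently in §6. ∎

## 5. Proof of Theorem B

In this section cohomology has coefficients in $\mathbb Q_\ell$. We adapt the idea behind the nilpotent Kähler groups of Campana [Ca] and Carlson–Toledo [CT], by cutting a projective surface out of a torus bundle over an abelian variety.

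### 5.1. The surface

Regard a class in $H^2(A)$ as a map $H^1(A)^*\to H^1(A)$. For $u\in\Delta^+$, the map $\theta_u=u\circ\theta$ is the class of a $\mathbb Q$-divisor [Mu, §§20–21]. Choose an integer $m>0$ and very ample line bundles $\mathcal M_0,\dots,\mathcal M_3$ on $A$ whose classes satisfy
$$\mathcal M_1-\mathcal M_0=m\theta,\qquad \mathcal M_2-\mathcal M_0=m\theta_a,\qquad \mathcal M_3-\mathcal M_0=m\theta_b .$$

For $0\le i\le3$, choose an abelian variety $A_i$ of dimension $g_i=(i+1)(n+1)$, with a very ample line bundle $\mathcal M_i'$. Embed $A\times A_i$ by $\mathcal M_i\boxtimes\mathcal M_i'$ in the space $\mathbb P(W_i)$ of lines in a vector space $W_i$. This embeds
$$B=A\times A_0\times\dots\times A_3$$
in $\prod_i\mathbb P(W_i)$. Let $\mathcal L_i$ be the pullback to $B$ of $\mathcal O(1)$ from $\mathbb P(W_i)$. Put
$$U=\bigl\{[w_0:\dots:w_3]\in\mathbb P(\textstyle\bigoplus_i W_i):\ \text{all }w_i\ne0,\ ([w_i])_i\in B\bigr\}.$$
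This is a $\mathbb G_m^3$-torsor over $B$. Up to sign, its Chern classes are the linearly independent classes $\mathcal L_i-\mathcal L_0$. Let $e=\dim U$.

The closure $\overline U$ is the image of the bundle of lines in $\bigoplus_i\mathcal L_i^{-1}$. The boundary $\overline U\setminus U$ is the image of the four divisors $w_i=0$. On the $i$th divisor the map does not depend on the $A_i$-coordinate. So the boundary has codimension at least $g_0+1\ge3$.

Let $Y$ be the intersection of $\overline U$ with $e-2$ general hyperplanes. It misses the boundary, so it is a smooth projective surface contained in $U$.

**Lemma 5.1.** The surface $Y$ is connected, $H^1(Y)$ equals $V:=H^1(B)$, and the kernel of $\Lambda^2V\to H^2(Y)$ is
$$R=\Bigl\{\omega_c=\sum_ic_i\mathcal L_i:\ c\in\mathbb Q_\ell^4,\ \sum_ic_i=0\Bigr\}.$$

*Proof.* Let $j:U\to\overline U$ be the inclusion. The open set $O=\overline U\setminus Y$ is covered by $e-2$ affine opens of dimension $e$. Artin vanishing gives $H^i(O,j_!\mathbb Q_\ell)=0$ for $i>2e-3$. Since $U$ is smooth, Verdier duality gives $H^i_c(O,Rj_*\mathbb Q_\ell)=0$ for $i\le2$. Hence $H^i(U)\to H^i(Y)$ is bijective for $i\le1$ and injective for $i=2$.

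The Leray sequence of the torsor is
$$0\to H^1(B)\to H^1(U)\to\mathbb Q_\ell^3\to H^2(B)\to H^2(U).$$
The map from $\mathbb Q_\ell^3$ is given by the Chern classes, so it is injective with image $R$. ∎

### 5.2. Irrationality

**Lemma 5.2.** There is no $\mathbb Q$-form $V_{\mathbb Q}$ of $V$ for which $R\subset\Lambda^2V$ is a rational subspace.

*Proof.* Suppose there is one, and put $R_{\mathbb Q}=R\cap\Lambda^2V_{\mathbb Q}$. The Pfaffian on $R$ is then a rational polynomial for this structure. Up to a nonzero constant it equals
$$\Bigl(\int_A\bigl(\textstyle\sum_i c_i\mathcal M_i\bigr)^n\Bigr)\cdot\prod_ic_i^{g_i}.$$
The first factor has degree $n$. It is nonzero on $R$ because $\mathcal M_1-\mathcal M_0$ is ample.

So the linear factor $c_i$ has multiplicity in $[g_i,g_i+n]$, and every other geometric factor has multiplicity at most $n$. These five ranges are disjoint. Hence each $c_i$ is a scalar multiple of a rational linear form on $R_{\mathbb Q}$. Up to scale, the only linear relation among the $c_i$ is $\sum c_i=0$. It follows that there is a single $\lambda\in\mathbb Q_\ell^\times$ with
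$$R_{\mathbb Q}=\lambda\cdot\{\omega_c:\ c\in\mathbb Q^4,\ \textstyle\sum c_i=0\}.$$

Take $c=(-3,1,1,1)$. The $A$-component of $\omega_c$ is $m\theta_u$, where $u=1+a+b$ is a nonzero element of the division algebra $\Delta$. So $\omega_c:V^*\to V$ is invertible. For rational $c'$, the operators $\omega_{c'}\omega_c^{-1}$ preserve $V_{\mathbb Q}$. They act on $H^1(A)$ by $(c_1'+c_2'a+c_3'b)u^{-1}$, and on each $H^1(A_i)$ by a rational scalar.

Let $\Lambda\subset\Delta\times\mathbb Q^4$ be the $\mathbb Q$-algebra that they generate, and let $\Delta_0$ be its image in $\Delta$. This is a division algebra containing $u^{-1}$, $au^{-1}$ and $bu^{-1}$, hence $a$ and $b$. These two elements generate $M_n(\overline K)$, so $\Delta_0$ is noncommutative and $\dim_{\mathbb Q}\Delta_0\ge n^2$.

The ideal of $\Lambda$ generated by commutators lies in $\Delta_0\times0$. It projects to a nonzero ideal of $\Delta_0$, so it equals $\Delta_0\times0$. In particular $\Lambda$ contains the projector onto $H^1(A)$. The image of $V_{\mathbb Q}$ under this projector is a $\Delta_0$-module of $\mathbb Q$-dimension $2n$. This is impossible, since $0<2n<n^2$. ∎

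In particular, $H^*(Y,\mathbb Q_\ell)$ has no $\mathbb Q$-form.

### 5.3. The fundamental group

Suppose that $G=\pi_1^\ell(Y)$ is the pro-$\ell$ completion of a finitely generated group $\Gamma$. With coefficients $\mathbb Z/\ell^s$, the maps
$$H^i(\Gamma)\longleftarrow H^i(G)\longrightarrow H^i(Y)$$
are bijective for $i=1$ and injective for $i=2$. For the injectivity, note that $H^2(\pi_1(Y))$ embeds in $H^2(Y)$. Moreover, an extension of $G$ by $\mathbb Z/\ell^s$ that splits over $\Gamma$, or over $\pi_1(Y)$, already splits by the universal property of pro-$\ell$ completion.

Pass to the limit over $s$ and invert $\ell$. There are no $\varprojlim^1$ terms in degrees at most $2$, because the groups $H^0$ and $H^1$ are finite. So $V=H^1(\Gamma,\mathbb Q)\otimes\mathbb Q_\ell$, and $R$ is the kernel of the cup product into $H^2(\Gamma,\mathbb Z_\ell)[1/\ell]$.

By the universal coefficient theorem, $R$ is the annihilator of the image of $H_2(\Gamma,\mathbb Q)\to\Lambda^2H_1(\Gamma,\mathbb Q)$. Thus $R$ is rational, contradicting Lemma 5.2.

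Finally, every smooth proper variety birational to $Y\times\mathbb P^r$ has pro-$\ell$ fundamental group $G$. If such a variety were $\ell$-adically finite, $G$ would be abstractly isomorphic to the pro-$\ell$ completion of a finitely generated group. By Serre's theorem, an abstract isomorphism of finitely generated pro-$\ell$ groups is continuous, so this is excluded. ∎

## 6. Proof of Theorem C

We use the following known results.

**(F1)** The space $X_\ell$ has fundamental group $\pi$ and universal cover $\widetilde X_\ell$. Its higher homotopy groups are finitely generated $\mathbb Z_\ell$-modules. The $\mathbb Z/\ell^s$-cohomology rings of $X_\ell$ and $\widetilde X_\ell$ are naturally those of $X$ and $\widetilde X$. The same holds for a finite complex whose fundamental group has finite pro-$\ell$ completion. See [AM, 4.11], [HZ1, §1] and [DHZ, §§3–4].

**(F2)** Let $\mathcal C$ be a simply connected commutative differential graded algebra of finite type over a field $F$ of characteristic zero. The derived mapping space $\langle\mathcal C\rangle=\operatorname{Map}(\mathcal C,F)$ is simply connected, and its homotopy groups are dual to the indecomposables of the minimal model of $\mathcal C$. If $H^*(\mathcal C)$ is finite-dimensional, the homotopy classes of self-equivalences acting trivially on cohomology form a unipotent group over $F$. The higher homotopy groups of the space of self-equivalences are $F$-vector spaces. See [Su, §§6, 8, 11] and [BL].

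**(F3)** The $E_\infty$-algebra $\mathcal A=C^*(\widetilde X_\ell;\mathbb Z_\ell)[1/\ell]$ is formal ([De, §5], [HW, Theorem 0.9]). The natural pairing between the indecomposables of its minimal model and $\pi_*(\widetilde X_\ell)[1/\ell]$ is perfect [HW, Theorem 0.2]. Thus the evaluation map $\widetilde X_\ell\to\langle\mathcal A\rangle$ induces $\pi_i(\widetilde X_\ell)[1/\ell]\cong\pi_i\langle\mathcal A\rangle$.

### Part (1)

The ring $\mathbb F_\ell[\pi]$ is local and Artinian, with residue field $\mathbb F_\ell$. The complex $C_*(\widetilde X_\ell;\mathbb F_\ell)$ is a bounded-below complex of free modules, with finite homology in each degree. It is therefore homotopy equivalent to a minimal complex $P_*$ of finitely generated free modules, meaning that the differential vanishes modulo the maximal ideal.

Tensoring with $\mathbb F_\ell$ and using (F1) gives
$$\operatorname{rank}P_i=\dim H_i(X_\ell;\mathbb F_\ell)=\dim H^i(X,\mathbb F_\ell).$$
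This is zero for $i>2\dim X$, so the complex is perfect. ∎

### Part (2)

The implication (d)⇒(a) is trivial. The implication (c)⇒(d) follows from part (1) and [DHZ, Theorem 1.2(2)], recalled in §1.

**(a)⇒(b).** Suppose $C_\ell\simeq X_\ell$, and let $\widetilde C$ be the corresponding $\pi$-cover of $C$. By (F1), $H^*(\widetilde C,\mathbb Q)\otimes\mathbb Q_\ell\cong H^*(\widetilde X,\mathbb Q_\ell)$ as algebras with $\pi$-action.

**(b)⇒(c).** Group actions and equivariant maps are understood in the homotopy coherent sense. Put $H=H^*(\widetilde X,\mathbb Q_\ell)$, with zero differential.

We first show that $\mathcal A\simeq H$ equivariantly; compare [Pa]. By (F3), there is an equivalence $\mathcal A\simeq H$ inducing the identity on cohomology. Let $\mathcal G$ be the space of self-equivalences of $H$, and let $\mathcal G_1\subset\mathcal G$ be the union of the components that act trivially on cohomology. The actions on $\mathcal A$ and on $H$ give two maps $B\pi\to B\mathcal G$. They lift the same map to the classifying space of the discrete group of graded algebra automorphisms of $H$.

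The obstructions to a homotopy between these lifts lie in $H^1(\pi,\pi_0\mathcal G_1)$ and in $H^{i+1}(\pi,\pi_i\mathcal G_1)$ for $i\ge1$. The latter groups vanish, because $\pi$ is finite and the coefficients are rational vector spaces. The first set is a point for the same reason, by induction along the upper central series of the unipotent group $\pi_0\mathcal G_1$. So the two actions are equivalent.

Now let $H_{\mathbb Q}$ be a $\pi$-stable $\mathbb Q$-form of $H$. We obtain equivariant maps
$$\langle H_{\mathbb Q}\rangle\longrightarrow\langle H\rangle\simeq\langle\mathcal A\rangle\longleftarrow\widetilde X_\ell .$$
Let $P$ be their homotopy pullback.

By (F2), $\pi_i\langle H_{\mathbb Q}\rangle$ is a $\mathbb Q$-form of $\pi_i\langle\mathcal A\rangle$, so it is dense. By (F3), $\pi_i\widetilde X_\ell$ maps with finite kernel onto a $\mathbb Z_\ell$-lattice, which is open. The two images therefore generate $\pi_i\langle\mathcal A\rangle$. The long exact sequence of the pullback shows that $P$ is simply connected and that
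$$\pi_iP=\pi_i\langle H_{\mathbb Q}\rangle\times_{\pi_i\langle\mathcal A\rangle}\pi_i\widetilde X_\ell .$$
This is a finitely generated $\mathbb Z_{(\ell)}$-module with completion $\pi_i\widetilde X_\ell$. So $P\to\widetilde X_\ell$ is an equivariant $\ell$-completion. Taking homotopy orbits gives an $\ell$-local lifting $P_{h\pi}\to X_\ell$. ∎

### Part (3)

Curves lift to characteristic zero, so let $X$ be a surface. We verify (b).

The cover $\widetilde X$ has trivial pro-$\ell$ fundamental group, so $H^1=H^3=0$. Its equivariant cohomology algebra is therefore determined by the representation $H^2=H^2(\widetilde X,\mathbb Q_\ell)$ and its intersection form $q$.

The group $\pi$ acts freely. By the Lefschetz formula, the character of $H^2\oplus\mathbb Q_\ell^2$ vanishes away from the identity, so this representation is a multiple of the regular one. Hence $H^2=V\otimes\mathbb Q_\ell$ for a rational representation $V$.

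The group $GL(H^2)^\pi$ acts on the space of $\pi$-invariant symmetric forms on $H^2$. The differential of the orbit map at $q$ is
$$u\longmapsto q(u\,\cdot,\cdot)+q(\cdot,u\,\cdot),$$
which is surjective because $q$ is nondegenerate. So the orbit of $q$ is open in the $\ell$-adic topology. Invariant forms that are rational on $V$ are dense, so the orbit contains one. This gives a $\pi$-stable $\mathbb Q$-form of the algebra. ∎

## References

* [AM] M. Artin, B. Mazur, *Etale homotopy*, Lecture Notes in Math. 100, 1969.
* [Be] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. 48 (2000).
* [BL] J. Block, A. Lazarev, *André–Quillen cohomology and rational homotopy of function spaces*, Adv. Math. 193 (2005).
* [Bo] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.
* [Ca] F. Campana, *Remarques sur les groupes de Kähler nilpotents*, Ann. Sci. ÉNS 28 (1995).
* [CP] V. Cossart, O. Piltant, *Resolution of singularities of threefolds in positive characteristic I, II*, J. Algebra 320 (2008), 321 (2009).
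* [CT] J. Carlson, D. Toledo, *Quadratic presentations and nilpotent Kähler groups*, J. Geom. Anal. 5 (1995).
* [De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
* [DHZ] R. Di, R. Hu, S. Zhang, *A necessary condition for liftings of positive characteristic varieties with finite fundamental groups*, arXiv:2506.07914.
* [ESS] H. Esnault, V. Srinivas, J. Stix, *An obstruction to lifting to characteristic 0*, arXiv:2106.08381.
* [Gr] A. Grothendieck, *Pursuing stacks*, Appendix (letters to L. Breen), §17.
* [HW] R. Hu, G. Wang, *$\mathbb Q_p$-homotopy types and applications to topology and algebraic geometry*, arXiv:2608.25389.
* [HZ1] R. Hu, S. Zhang, *Formal manifold structures on positive characteristic varieties*, arXiv:2504.17221.
* [HZ2] R. Hu, S. Zhang, *Non-liftable varieties via étale cohomology rings*, arXiv:2607.18588.
* [Mi] J. S. Milne, *Motives over $\mathbb F_p$*, arXiv:math/0607569.
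* [Mu] D. Mumford, *Abelian varieties*, Oxford, 1970.
* [Pa] Ş. Papadima, *On the formality of maps*, An. Univ. Timişoara 20 (1982).
* [Po] B. Poonen, *Varieties without extra automorphisms III: hypersurfaces*, Finite Fields Appl. 11 (2005).
* [Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977).
* [Ta] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini*, Sém. Bourbaki 352 (1968).
* [Vo] C. Voisin, *On the homotopy types of compact Kähler and complex projective manifolds*, Invent. Math. 157 (2004).
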